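\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\CN}{\mathbb{C}[\mathbf{N}]}
\newcommand{\CQ}{\mathcal{C}_Q}
\newcommand{\YQ}{\mathcal{Y}_Q}
\newcommand{\Ixi}{I^{\leq \xi}}
\newcommand{\barD}{\overline{D}}
\newcommand{\td}{\widetilde{D}}
\newcommand{\tC}{\widetilde{C}}
\newcommand{\tchi}{\widetilde{\chi}}
\newcommand{\K}{\mathbb{K}}

\begin{document}

\title{Equivariant multiplicities and $q$-characters via a Wronskian identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\mathfrak{g}$ be a simply-laced simple Lie algebra and let $Q$ be an orientation of its Dynkin diagram. Casbi and Li proved that Baumann-Kamnitzer-Knutson's morphism $\barD$ on $\CN$ is obtained from the truncated $q$-characters of Hernandez-Leclerc's category $\CQ$ by an explicit substitution. Their proof goes type by type and uses a computer in type $E$. We give a short proof which treats all types and orientations at once. It rests on a derivation of $\CN$ which $\barD$ turns into multiplication by the weight, and for which the Wronskian of two consecutive flag minors is a product of flag minors. The same argument proves Casbi's conjecture on the values of $\barD$ on flag minors, which is the second main result of Casbi and Li.
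\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $\mathfrak{g}$ be a complex simple Lie algebra of simply-laced type, with simple roots $\alpha_i$, $i\in I$, and let $\mathbf{N}$ be a maximal unipotent subgroup of the corresponding group. In their work on the Mirkovi\'c-Vilonen basis, Baumann-Kamnitzer-Knutson \cite{BKK} constructed an algebra morphism
$$ \barD:\CN\longrightarrow \K:=\mathbb{C}(\alpha_i,\ i\in I) $$
whose values on that basis are equivariant multiplicities of Mirkovi\'c-Vilonen cycles. Casbi \cite{Casbi} conjectured that $\barD$ sends each flag minor to the inverse of a product of positive roots, and that these products obey a recursion. He proved this in types $A_n$ and $D_4$.

The ring $\CN$ also arises from the quantum affine algebra $U_q(\widehat{\mathfrak{g}})$. For each orientation $Q$ of the Dynkin diagram, Hernandez-Leclerc \cite{HL} identified it with the complexified Grothendieck ring of a category $\CQ$ of $U_q(\widehat{\mathfrak{g}})$-modules. Truncated $q$-characters then give an embedding
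$$ \iota:\CN\simeq\mathbb{C}\otimes K_0(\CQ)\xrightarrow{\ \tchi_q\ }\mathbb{C}\otimes\YQ $$
into a ring of Laurent polynomials. Using the inverse of the quantum Cartan matrix, Casbi-Li \cite{CL} defined a morphism $\td_Q:\mathbb{C}\otimes\YQ\to\K$, recalled in \eqref{defDtilde}. The purpose of this paper is to give a simpler proof of their two main results. The notation is explained in Section~\ref{secHL}.

\begin{theorem}[{cf.\ \cite[Theorem 6.1]{CL}}]\label{main1}
For every simply-laced $\mathfrak{g}$ and every orientation $Q$, the morphisms $\td_Q\circ\iota$ and $\barD$ from $\CN$ to $\K$ are equal.
\end{theorem}

\begin{theorem}[{cf.\ \cite[Theorem 9.1]{CL}}]\label{main2}
Let $x_1,\dots,x_N$ be the flag minors of an arbitrary reduced word $(i_1,\dots,i_N)$ of the longest element of the Weyl group. Then $\barD(x_t)=1/P_t$, where
\begin{equation}\tag{A}\label{A}
P_t=\prod_{\beta\in\Phi_+}\beta^{\max(0,\,-(s_{i_1}\cdots s_{i_t}\omega_{i_t},\,\beta))}.
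\end{equation}
With $P_0:=1$, these products of positive roots satisfy
\begin{equation}\tag{B}\label{B}
P_t\,P_{t_-}=\beta_t\prod_{\substack{l<t<l_+\\ i_l\sim i_t}}P_l \qquad (1\le t\le N),
\end{equation}
and the multiplicities $[\beta;P_t]$ of a positive root $\beta$ in them satisfy
\begin{equation}\tag{C}\label{C}
[\beta;P_t]-[\beta;P_{t_+}]\le 1 \qquad (t_+\le N).
\end{equation}
\end{theorem}

The proof in \cite{CL} starts with one orientation in each type. It computes $\barD$ on the dual root vectors with quiver Hecke algebras, computes $\td_Q$ on the Kirillov-Reshetikhin modules by solving $T$-systems, and compares the answers, by computer in types $E_6,E_7,E_8$. A propagation theorem from \cite{Casbi} then carries \eqref{B} to all reduced words, and the remaining orientations follow from \eqref{B}.

We prove \eqref{B} directly. The sum of the Chevalley generators acts on $\CN$ by a derivation $\partial$, and the definition of $\barD$ shows at once that $\barD(\partial a)=\nu\,\barD(a)$ when $a$ has weight $\nu$. On the other hand, comparing two highest weight vectors gives
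$$ x_{t_-}\,\partial x_t-x_t\,\partial x_{t_-}=\prod_{\substack{l<t<l_+\\ i_l\sim i_t}}x_l . $$
The weights of $x_t$ and $x_{t_-}$ differ by $\beta_t$, so applying $\barD$ yields \eqref{B}. This recursion has a unique solution, and each theorem follows by exhibiting that solution. No quiver Hecke algebras, $T$-systems, cluster mutations or geometry are involved. Apart from textbook facts on root systems and highest weight modules, we only quote the construction of the map $\iota$ which appears in the statement (Theorem~\ref{thmHL}).

\smallskip

Several ingredients come from earlier work. The recursion \eqref{B} was found by Casbi \cite{Casbi}. That $\td_Q$ satisfies it, and that Theorem~\ref{main1} can be deduced from it, are observations of Casbi-Li \cite[Sections 6.2 and 9]{CL}, which we prove again. The relation between $\barD$ and $\partial$ is a form of the description of $\barD$ by a principal nilpotent element in \cite[Proposition 8.4]{BKK}. The Wronskian identity is a special case of Fomin-Zelevinsky's determinantal identity \cite[Theorem 1.17]{FZ}, whose interpretation as a Wronskian relation is familiar in the theory of opers and $QQ$-systems \cite{KZ,Z}. The two highest weight vectors with which we prove it are standard in that subject; see \cite{MRV} and the introduction of \cite{KLLPW}. Our contribution is the remark that $\barD$ carries this identity to \eqref{B}, which replaces both the case-by-case computations and the propagation theorem.

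We make no claim of novelty for the closed formula \eqref{A}. Sums like those defining $\barD$, and products of roots of this kind, already occur in Kostant's work on the Toda lattice \cite{Kostant}, and the minuscule case is a form of Nakada's colored hook formula \cite{Nakada}. The introduction of \cite{CL} outlines a geometric way to compute $\barD$ on flag minors, through the geometric Satake correspondence and smoothness properties of Mirkovi\'c-Vilonen cycles. More recently, Leroux-Lapierre \cite{LL} expressed $\barD$ through asymptotic characters of modules over truncated shifted Yangians, and characters of the modules attached to extremal weights are studied in \cite{DKL,KLLPW}. The proof below needs none of these theories.

\smallskip

Section~\ref{secHL} fixes the notation and recalls the embedding $\iota$. The recursion is established for $\barD$ in Section~\ref{secDbar} and for $\td_Q$ in Section~\ref{secDtilde}. Both theorems are deduced in Section~\ref{secproofs}.

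\section{Flag minors and Hernandez-Leclerc's category $\CQ$}\label{secHL}

This section contains only standard material. We include the short proofs of the combinatorial facts that we use.

\subsection{Roots and reduced words}

We write $i\sim k$ when $i,k\in I$ are adjacent in the Dynkin diagram. Let $\Phi_+$ be the set of positive roots, $N$ its cardinality, $\omega_i$ the fundamental weights, and $W=\langle s_i\rangle$ the Weyl group. The $W$-invariant form is normalized by $(\alpha_i,\omega_k)=\delta_{i,k}$. We have
\begin{equation}\label{weights}
\omega_i+s_i\omega_i=2\omega_i-\alpha_i=\sum_{k\sim i}\omega_k .
\end{equation}

Let $\mathbf{i}=(i_1,\dots,i_N)$ be a reduced word of the longest element of $W$. Put
$$ u_0:=1,\qquad u_t:=s_{i_1}\cdots s_{i_t},\qquad \beta_t:=u_{t-1}\alpha_{i_t}=u_{t-1}\omega_{i_t}-u_t\omega_{i_t}\qquad(1\le t\le N). $$
The roots $\beta_1,\dots,\beta_t$ are distinct, and they are exactly the positive roots that $u_t^{-1}$ makes negative.

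For $k\in I$, let $t(k)$ be the largest $l<t$ with $i_l=k$, or $0$ if there is none. Put $t_-:=t(i_t)$. Let $t_+$ be the smallest $l>t$ with $i_l=i_t$, or $+\infty$ if there is none. The indices $l$ in \eqref{B} are the nonzero $t(k)$ with $k\sim i_t$. Thus \eqref{B} reads
\begin{equation}\label{rec}
P_0=1,\qquad P_t\,P_{t_-}=\beta_t\prod_{k\sim i_t}P_{t(k)}\qquad(1\le t\le N).
\end{equation}
Each equation expresses $P_t$ through earlier terms, so \eqref{rec} has exactly one solution in $\K^\times$.

\subsection{The coordinate ring and its flag minors}

Let $e_i,f_i$ be Chevalley generators of $\mathfrak{g}$, the $e_i$ generating the Lie algebra $\mathfrak{n}$ of $\mathbf{N}$. We identify $\CN$ with the graded dual of the Hopf algebra $U(\mathfrak{n})$. An element $a\in\CN$ has \emph{weight} $\nu$ if $a(e_{j_1}\cdots e_{j_d})=0$ whenever $\alpha_{j_1}+\dots+\alpha_{j_d}\neq\nu$.

Let $V(\lambda)$ be the simple module with dominant highest weight $\lambda$ and highest weight vector $v_\lambda$. A symmetric bilinear form on a $\mathfrak{g}$-module is \emph{contravariant} if $\langle e_iy,z\rangle=\langle y,f_iz\rangle$ for all $i,y,z$. On $V(\lambda)$ such a form is unique up to a scalar, which we fix by $\langle v_\lambda,v_\lambda\rangle=1$. On a tensor product $V$ of simple modules we use the product form, which is again contravariant. For $y,z\in V$ define $c(y,z)\in\CN$ by
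$$ c(y,z)(e_{j_1}\cdots e_{j_d}):=\langle y,\,f_{j_1}\cdots f_{j_d}z\rangle . $$
This makes sense because $e_j\mapsto f_j$ extends to a morphism of Lie algebras $\mathfrak{n}\to\mathfrak{g}$. As for all matrix coefficients,
\begin{equation}\label{product}
c(y\otimes y',z\otimes z')=c(y,z)\,c(y',z').
\end{equation}

Let $\overline{s}_i:=\exp(-e_i)\exp(f_i)\exp(-e_i)$, and for $w\in W$ let $\overline{w}$ be the product of the $\overline{s}_i$ along any reduced word of $w$. One has $\overline{s}_iv_{\omega_i}=f_iv_{\omega_i}$, and $\overline{s}_iv_{\omega_k}=v_{\omega_k}$ for $k\neq i$. The unipotent minor
$$ D(w\lambda,\lambda):=c(\overline{w}v_\lambda,v_\lambda) $$
has weight $\lambda-w\lambda$. If $z\in V$ has weight $\lambda$ and is killed by all the $e_j$, then
\begin{equation}\label{highest}
c(\overline{w}z,z)=\langle z,z\rangle\,D(w\lambda,\lambda).
\end{equation}
Indeed, there is a morphism of modules $V(\lambda)\to V$ sending $v_\lambda$ to $z$, and it pulls the form of $V$ back to $\langle z,z\rangle$ times the form of $V(\lambda)$.

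The \emph{flag minors} of $\mathbf{i}$ are $x_t:=D(u_t\omega_{i_t},\omega_{i_t})$ for $1\le t\le N$. We put $x_0:=1$. Since $\overline{s}_j$ fixes $v_{\omega_k}$ for $j\ne k$, we have
\begin{equation}\label{last}
u_{t-1}\omega_k=u_{t(k)}\omega_k\qquad\text{and}\qquad D(u_{t-1}\omega_k,\omega_k)=x_{t(k)}\qquad(k\in I).
\end{equation}

\begin{remark}
Two conventions for unipotent minors are in use, which differ by reversing the words $e_{j_1}\cdots e_{j_d}$. Ours is the one in force in \cite{CL}: in type $A_2$, the minor $D(s_1s_2\omega_2,\omega_2)$ takes the value $1$ on $e_1e_2$ and $0$ on $e_2e_1$, as in \cite[Section 7.1]{CL}. With the other convention, the words in \eqref{defDbar} must be reversed as well.
\end{remark}

\subsection{Adapted words}\label{secadapted}

Fix an orientation $Q$ and a \emph{height function} $\xi:I\to\mathbb{Z}$, meaning that $\xi(k)=\xi(i)-1$ for each arrow $i\to k$. The Coxeter element $\tau=\tau_Q$ is the product of all the simple reflections, ordered so that $s_i$ is to the left of $s_k$ whenever $i\to k$. Let $\gamma_i$ be the sum of the $\alpha_k$ over the vertices $k$ from which there is a path to $i$, including $k=i$. It is a positive root. Put
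$$ \Ixi:=\{(i,p)\mid i\in I,\ p\in\xi(i)-2\mathbb{Z}_{\ge0}\}, $$
and for $(i,p)\in\Ixi$ let $\beta_{i,p}$ be the positive one of the two roots $\pm\tau^{(\xi(i)-p)/2}\gamma_i$.

Let $s_iQ$ be obtained from $Q$ by reversing the arrows at $i$, and put $Q_t:=s_{i_t}\cdots s_{i_1}Q$. The word $\mathbf{i}$ is \emph{adapted} to $Q$ if each $i_t$ is a source of $Q_{t-1}$. Such words exist, and for the rest of this section $\mathbf{i}$ is one of them. If the letter $i$ has an $m$th occurrence in $\mathbf{i}$, where $m\ge1$, we denote its position by $\varphi(i,\xi(i)-2m+2)$. This defines a bijection $\varphi$ from a subset $I_Q\subset\Ixi$ onto $\{1,\dots,N\}$. We also put $\varphi(i,\xi(i)+2):=0$, which is the case $m=0$.

\begin{lemma}\label{adapted}
Let $(i,p)\in I_Q$ and $t=\varphi(i,p)$. Then:
\begin{enumerate}
\item $t_-=\varphi(i,p+2)$, and $t(k)=\varphi(k,p+1)$ for $k\sim i$;
\item $\beta_t=\beta_{i,p}$.
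\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $m_l(k)$ be the number of occurrences of $k$ in $(i_1,\dots,i_l)$, and put $\xi_l:=\xi-2m_l$. By the definition of $\varphi$, we have $\xi_{t-1}(i)=p$ and $t(k)=\varphi(k,\xi_{t-1}(k)+2)$ for all $k$. Lowering the height of a source by $2$ reverses the arrows at that source, so $\xi_l$ is a height function for $Q_l$. As $i$ is a source of $Q_{t-1}$, we get $\xi_{t-1}(k)=p-1$ for $k\sim i$.

(2) Reversing the arrows at a source moves its reflection from the left end of the Coxeter element to the right end. Hence $\tau_{Q_l}=u_l^{-1}\tau u_l$. Since $i_l$ is a source of $Q_{l-1}$, we have $\tau_{Q_{l-1}}\omega_{i_l}=s_{i_l}\omega_{i_l}$, that is, $u_l\omega_{i_l}=\tau u_{l-1}\omega_{i_l}$. By induction $u_l\omega_k=\tau^{m_l(k)}\omega_k$ for all $l,k$, and so
$$ \beta_t=u_{t-1}\omega_i-u_t\omega_i=\tau^{(\xi(i)-p)/2}(1-\tau)\omega_i . $$
It remains to see that $(1-\tau)\omega_i=\gamma_i$ for every $i$. Write the product defining $\tau$ as $ws_iw'$. Then $w$ fixes $\omega_i$ and the $\omega_k$ with $i\to k$. Moreover $ws_i\omega_i=\tau\omega_i$, and $w\omega_k=\tau\omega_k$ when $k\to i$. Applying $1-w$ to the two ends of \eqref{weights} therefore gives
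$$ (1-\tau)\omega_i=\alpha_i+\sum_{k\to i}(1-\tau)\omega_k . $$
As the Dynkin diagram is a tree, the $\gamma_i$ satisfy the same equations and are determined by them.
\end{proof}

\subsection{Truncated $q$-characters}

Let $\YQ:=\mathbb{Z}[Y_{i,p}^{\pm1},\ (i,p)\in I_Q]$. The category $\CQ$ consists of the finite-dimensional $U_q(\widehat{\mathfrak{g}})$-modules ($q$ not a root of unity) whose composition factors have highest monomials in the variables $Y_{i,p}$, $(i,p)\in I_Q$. The truncated $q$-character $\tchi_q(M)$ is the part of the $q$-character of $M$ lying in $\YQ$. Let $X_{i,p}$ be the simple module with highest monomial $Y_{i,p}Y_{i,p+2}\cdots Y_{i,\xi(i)}$. The embedding $\iota$ is defined by the following result, the classical specialization of the constructions in \cite[Sections 5 and 6]{HL}.

\begin{thm}[{Hernandez-Leclerc, see \cite[Theorem 6.1]{HL}}]\label{thmHL}
The map $\tchi_q:K_0(\CQ)\to\YQ$ is an injective ring morphism, and $\tchi_q(X_{i,p})$ is the highest monomial of $X_{i,p}$. There is an algebra isomorphism $\CN\simeq\mathbb{C}\otimes K_0(\CQ)$ under which $x_{\varphi(i,p)}$ corresponds to $[X_{i,p}]$ for all $(i,p)\in I_Q$.
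\end{thm}

We shall only use that $\iota$ is an injective algebra morphism with
\begin{equation}\label{iota}
\iota(x_{\varphi(i,p)})=Y_{i,p}Y_{i,p+2}\cdots Y_{i,\xi(i)}\qquad((i,p)\in I_Q).
\end{equation}

\section{The morphism $\barD$ and a Wronskian identity}\label{secDbar}

This section is the core of the proof. Here $\mathbf{i}$ is an arbitrary reduced word of the longest element.

\subsection{A derivation of $\CN$}

In the normalization of \cite{CL}, the map $\barD$ is given by the finite sum
\begin{equation}\label{defDbar}
\barD(a):=\sum_{d\ge0}\ \sum_{(j_1,\dots,j_d)\in I^d}\frac{a(e_{j_1}\cdots e_{j_d})}{\alpha_{j_1}(\alpha_{j_1}+\alpha_{j_2})\cdots(\alpha_{j_1}+\dots+\alpha_{j_d})} .
\end{equation}
Put $e:=\sum_je_j$, and define $\partial:\CN\to\CN$ by $(\partial a)(g):=a(ge)$ for $g\in U(\mathfrak{n})$. Since $e\in\mathfrak{n}$, this is a derivation.

\begin{lemma}\label{euler}
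If $a\in\CN$ has weight $\nu$, then $\barD(\partial a)=\nu\,\barD(a)$. Moreover, $\barD$ is an algebra morphism.
\end{lemma}

\begin{proof}
If $\nu=0$, both sides vanish. Otherwise, in each nonzero term of \eqref{defDbar} the last factor of the denominator is $\nu$. Removing it and summing over the last letter $j_d$ gives $\barD(\partial a)$.

The second assertion, due to \cite{BKK}, follows from the first. Let $a,b$ have weights $\nu,\nu'$, and argue by induction on the height of $\nu+\nu'$. In height $0$ both are constants, and $\barD(1)=1$. In positive height,
$$ (\nu+\nu')\barD(ab)=\barD(b\,\partial a+a\,\partial b)=\barD(b)\barD(\partial a)+\barD(a)\barD(\partial b)=(\nu+\nu')\barD(a)\barD(b), $$
where the induction hypothesis applies because $\partial$ lowers the height by one.
\end{proof}

\subsection{The recursion for $\barD$}

\begin{lemma}\label{wronskian}
For $1\le t\le N$, one has
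$$ x_{t_-}\,\partial x_t-x_t\,\partial x_{t_-}=\prod_{k\sim i_t}x_{t(k)} . $$
\end{lemma}

\begin{proof}
Put $i:=i_t$, $w:=u_{t-1}$ and $\lambda:=\sum_{k\sim i}\omega_k$. We show that both sides equal $D(w\lambda,\lambda)$. For the right hand side, apply \eqref{highest} to the vector $\bigotimes_{k\sim i}v_{\omega_k}$ and use \eqref{product} and \eqref{last}.

For the left hand side, put $v:=v_{\omega_i}$ and $v':=f_iv=\overline{s}_iv$, and consider
$$ z:=v\otimes v'-v'\otimes v\in V(\omega_i)\otimes V(\omega_i). $$
This vector has weight $\lambda$ by \eqref{weights}. It is killed by all the $e_j$, because $e_jv'=\delta_{i,j}v$. The vectors $v,v'$ are orthonormal, so $\langle z,z\rangle=2$. Hence \eqref{highest} and \eqref{product} give
$$ D(w\lambda,\lambda)=\tfrac12\,c(\overline{w}z,z)=c(\overline{w}v,v)\,c(\overline{w}v',v')-c(\overline{w}v',v)\,c(\overline{w}v,v'). $$
Here $c(\overline{w}v,v)=x_{t_-}$ by \eqref{last}, and $c(\overline{w}v',v)=x_t$ because $\overline{w}\,\overline{s}_i=\overline{u_t}$. Finally $\sum_jf_jv=v'$, so $c(y,v')=\partial\,c(y,v)$ for every $y$. The other two factors are therefore $c(\overline{w}v',v')=\partial x_t$ and $c(\overline{w}v,v')=\partial x_{t_-}$.
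\end{proof}

\begin{prop}\label{recDbar}
The fractions $\barD(x_t)$ are nonzero, and $P_t=1/\barD(x_t)$ is the solution of \eqref{rec}.
\end{prop}

\begin{proof}
With $i=i_t$, the weights of $x_t$ and $x_{t_-}$ are $\omega_i-u_t\omega_i$ and $\omega_i-u_{t-1}\omega_i$, whose difference is $\beta_t$. Applying $\barD$ to Lemma~\ref{wronskian} and using Lemma~\ref{euler}, we get
$$ \beta_t\,\barD(x_t)\,\barD(x_{t_-})=\prod_{k\sim i_t}\barD(x_{t(k)}). $$
Since $\barD(x_0)=1$, induction on $t$ shows that $\barD(x_t)\neq0$. Taking inverses gives \eqref{rec}.
\end{proof}

\section{Casbi-Li's morphism $\td_Q$}\label{secDtilde}

We return to the setting of Section~\ref{secadapted}. The quantum Cartan matrix $C(z)$ has entries $z+z^{-1}$ on the diagonal, $-1$ in position $(i,k)$ when $i\sim k$, and $0$ elsewhere. Expand the entries of its inverse at $z=0$ as $\sum_{m\in\mathbb{Z}}\tC_{i,j}(m)z^m$. Then $\tC_{i,j}(m)=0$ for $m\le0$, and the equality $C(z)C(z)^{-1}=1$ says that
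\begin{equation}\label{inverse}
\tC_{i,j}(m+1)+\tC_{i,j}(m-1)=\delta_{i,j}\delta_{m,0}+\sum_{k\sim i}\tC_{k,j}(m)\qquad(m\in\mathbb{Z}).
\end{equation}
The algebra morphism $\td_Q:\mathbb{C}\otimes\YQ\to\K$ of \cite{CL} is defined by
\begin{equation}\label{defDtilde}
\td_Q(Y_{i,p}):=\prod_{(j,s)\in\Ixi}\beta_{j,s}^{\,\tC_{i,j}(s-p-1)-\tC_{i,j}(s-p+1)} .
\end{equation}
In other words, $\td_Q(Y_{i,p})=R_{i,p+2}/R_{i,p}$, where for all $(i,p)\in I\times\mathbb{Z}$ we put
$$ R_{i,p}:=\prod_{(j,s)\in\Ixi}\beta_{j,s}^{\,\tC_{i,j}(s-p+1)}\in\K^\times . $$
Only the finitely many pairs $(j,s)$ with $s\ge p$ contribute to these products.

\begin{lemma}\label{recDtilde}
Put $\beta_{i,p}:=1$ for $(i,p)\notin\Ixi$. Then for all $(i,p)\in I\times\mathbb{Z}$,
\begin{equation}\label{recR}
R_{i,p}\,R_{i,p+2}=\beta_{i,p}\prod_{k\sim i}R_{k,p+1}.
\end{equation}
Moreover, $R_{i,p}=1$ whenever $p>\xi(i)$.
\end{lemma}

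\begin{proof}
The factor indexed by $(j,s)$ has the same exponent on both sides of \eqref{recR}, by \eqref{inverse} with $m=s-p$. The second assertion is clear for $p>\max\xi$, and we proceed by descending induction on $p$. If $p>\xi(i)$, then $\beta_{i,p}=1$, $p+2>\xi(i)$, and $p+1>\xi(k)$ for $k\sim i$. So all the factors of \eqref{recR} other than $R_{i,p}$ equal $1$, and hence $R_{i,p}=1$.
\end{proof}

\section{Proofs of the main theorems}\label{secproofs}

By Proposition~\ref{recDbar}, any solution of \eqref{rec} computes $\barD$ on the flag minors. We use this twice.

\begin{proof}[\textbf{Proof of Theorem~\ref{main1}}]
Take $\mathbf{i}$ adapted to $Q$. Put $P_0:=1$ and $P_{\varphi(i,p)}:=R_{i,p}$ for $(i,p)\in I_Q$. The last equality also holds for $p=\xi(i)+2$, since $R_{i,\xi(i)+2}=1$. By Lemma~\ref{adapted}, the equations \eqref{recR} with $(i,p)\in I_Q$ are then exactly the equations \eqref{rec}. Proposition~\ref{recDbar} and \eqref{iota} give
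$$ \barD(x_{\varphi(i,p)})=\frac{1}{R_{i,p}}=\frac{R_{i,p+2}}{R_{i,p}}\,\frac{R_{i,p+4}}{R_{i,p+2}}\cdots\frac{R_{i,\xi(i)+2}}{R_{i,\xi(i)}}=\td_Q\bigl(\iota(x_{\varphi(i,p)})\bigr). $$
So the algebra morphisms $\barD$ and $\td_Q\circ\iota$ take the same nonzero values on $x_1,\dots,x_N$.

Now let $a\in\CN$. By \eqref{iota}, we have $Y_{i,p}=\iota(x_t)/\iota(x_{t_-})$ with $t=\varphi(i,p)$, so $\iota(a)$ is a Laurent polynomial in the $\iota(x_t)$. As $\iota$ is injective, there is a monomial $M$ in the $x_t$ such that $Ma$ is a polynomial in the $x_t$. The two morphisms agree on $Ma$ and take the same nonzero value on $M$. Hence they agree on $a$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{main2}}]
For a weight $\mu$, put $P(\mu):=\prod_{\beta\in\Phi_+}\beta^{\max(0,-(\mu,\beta))}$. The product \eqref{A} is $P_t=P(u_t\omega_{i_t})$. By \eqref{last} we have $P_{t(k)}=P(u_{t-1}\omega_k)$ for all $k$; this includes the case $t(k)=0$, as $P(\omega_k)=1$.

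If $\lambda$ is dominant, then $(u_t\lambda,\beta)=(\lambda,u_t^{-1}\beta)$ is nonpositive for $\beta\in\{\beta_1,\dots,\beta_t\}$ and nonnegative for the other positive roots. Therefore, with $i=i_t$,
$$ P_t=\prod_{r\le t}\beta_r^{-(u_t\omega_i,\beta_r)},\qquad P_{t(k)}=\prod_{r<t}\beta_r^{-(u_{t-1}\omega_k,\beta_r)} . $$
We compare exponents in \eqref{rec}. For $r<t$, the root $\beta_r$ has the same exponent on both sides, because $u_t\omega_i+u_{t-1}\omega_i=\sum_{k\sim i}u_{t-1}\omega_k$ by \eqref{weights}. The root $\beta_t$ has exponent $1$ on both sides, because $-(u_t\omega_i,\beta_t)=-(s_i\omega_i,\alpha_i)=1$. This proves \eqref{B}, and Proposition~\ref{recDbar} gives $\barD(x_t)=1/P_t$.

Finally, suppose that $t_+\le N$, let $\beta\in\Phi_+$, and put $m:=-(u_t\omega_i,\beta)$. Since $u_{t_+}\omega_i=u_t\omega_i-\beta_{t_+}$, we have
$$ [\beta;P_t]=\max(0,m),\qquad[\beta;P_{t_+}]=\max\bigl(0,m+(\beta_{t_+},\beta)\bigr). $$
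The roots $\beta_{t_+}$ and $\beta$ have squared length $2$ and are not opposite, so the integer $(\beta_{t_+},\beta)$ is at least $-1$. This proves \eqref{C}.
\end{proof}

\begin{example}
In type $A_3$, the word $(2,1,3,2,1,3)$ gives
$$ (\beta_1,\dots,\beta_6)=(\alpha_2,\ \alpha_1+\alpha_2,\ \alpha_2+\alpha_3,\ \alpha_1+\alpha_2+\alpha_3,\ \alpha_3,\ \alpha_1). $$
For $t=4$, Lemma~\ref{wronskian} reads $x_1\partial x_4-x_4\partial x_1=x_2x_3$, and $\barD$ turns it into $P_4P_1=\beta_4P_2P_3$. The full solution of \eqref{rec} is
$$ (P_1,\dots,P_6)=(\beta_1,\ \beta_1\beta_2,\ \beta_1\beta_3,\ \beta_1\beta_2\beta_3\beta_4,\ \beta_3\beta_4\beta_5,\ \beta_2\beta_4\beta_6), $$
in agreement with \cite[Section 11.2]{CL}.
\end{example}

\end{document}
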